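\documentclass[12pt]{amsart}
\usepackage[text={440pt,660pt},centering]{geometry}
\usepackage{amssymb,esint,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\ep}{\varepsilon}
\newcommand{\err}{\mathcal{E}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
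\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp tail estimates in stochastic homogenization]{Sharp tail estimates in stochastic homogenization for elliptic equations in nondivergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal tail bounds for the approximate correctors of linear, uniformly elliptic equations in nondivergence form whose coefficients have a finite range of dependence. At the scale of the typical error, the tails are bounded by $\exp(-ct^2)$ in dimensions $d\leq4$ and by $\exp(-ct^{d/2})$ in dimensions $d>4$. An example shows that our estimate is sharp, up to constants, for deviations of every size. Earlier estimates at this scale had stretched exponential tails and required a product structure. The proof combines a renormalization argument for the second moment with a deterministic inequality, by which local $L^q$ norms of the coarse-grained coefficients, for any $q>1$, are almost nonincreasing in the scale.
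\end{abstract}

\keywords{stochastic homogenization, correctors, stochastic integrability, renormalization}
\subjclass[2020]{35B27, 35B45, 35J15, 60K37}

\maketitle

\section{Introduction}

\subsection{Motivation and informal summary of results}

This paper concerns the operator
\[
Lu:=\tr\left(A(x)D^2u\right)\quad\mbox{in }\Rd,\quad d\geq2,
\]
where $A$ is a stationary, uniformly elliptic random field with a finite range of dependence. On large scales, $L$ behaves like an operator $\Lb=\tr(\Ab D^2)$ with constant, deterministic coefficients~\cite{PV,Y}. A basic way to measure the speed of this convergence is through the \emph{approximate corrector} $\phi_\ep$. Given a symmetric matrix $M$ and $\ep>0$, this is the bounded solution of
\begin{equation}\label{e.approx}
\ep^2\phi_\ep-\tr\left(A(x)(M+D^2\phi_\ep)\right)=0\quad\mbox{in }\Rd,
\end{equation}
and homogenization corresponds to the limit $\ep^2\phi_\ep\to\tr(\Ab M)$. Set
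\begin{equation}\label{e.error}
\err(\ep):=\begin{cases}
\ep^{d/2}&\mbox{if } d\in\{2,3\},\\
\ep^2\left|\log\ep\right|^{1/2}&\mbox{if } d=4,\\
\ep^2&\mbox{if } d>4.
\end{cases}
\end{equation}
Armstrong and Lin~\cite[Theorem 1.1]{AL} showed that, for $|M|\leq1$ and some small $\delta>0$,
\begin{equation}\label{e.AL}
\P\left[\left|\ep^2\phi_\ep(0)-\tr(\Ab M)\right|>t\,\err(\ep)\right]\leq C\exp\left(-ct^{\frac12+\delta}\right),
\end{equation}
with an additional factor $\left|\log\ep\right|$ in $\err(\ep)$ when $d=2$. They assume more than a finite range of dependence: $A$ must be a local function of i.i.d.\ variables. They also point out that the exponent $\frac12+\delta$ is unlikely to be optimal, and ask for a renormalization approach which would improve it.

We remove the product structure and find the optimal exponent. Under a finite range of dependence alone, we prove that
\begin{equation}\label{e.informal}
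\P\left[\left|\ep^2\phi_\ep(0)-\tr(\Ab M)\right|>t\,\err(\ep)\right]\leq
\begin{cases}
2\exp\left(-ct^2\right)&\mbox{if } d\leq4,\\
2\exp\left(-ct^{d/2}\right)&\mbox{if } d>4.
\end{cases}
\end{equation}
This follows from an estimate which takes the same form in all dimensions:
\begin{equation}\label{e.informal2}
\P\left[\left|\ep^2\phi_\ep(0)-\tr(\Ab M)\right|>C\err(\ep r)\right]\leq\exp\left(-r^d\right)\qquad\mbox{for }1\leq r\leq\tfrac1{2\ep}.
\end{equation}
The case $r=1$ describes the typical error, and the case $r=1/(2\ep)$ describes deviations of order one. We also show that, for a random checkerboard, the error exceeds $c\err(\ep r)$ with probability at least $\exp(-Cr^d)$, for all such $\ep$ and $r$. Thus only the constants in~\eqref{e.informal2} can be improved.

\subsection{Method of proof and comparison to previous works}

After the subalgebraic estimates of Caffarelli and Souganidis~\cite{CS}, an algebraic rate of homogenization was obtained in all dimensions, under a finite range of dependence, by Armstrong and Smart~\cite{AS}. Armstrong, Fehrman and Lin~\cite{AFL} proved corresponding estimates for the parabolic Green function and the invariant measure. These results have very strong stochastic integrability but a small exponent in the rate, and \cite{AFL} leaves the optimal rates to a future renormalization theory.

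The known proofs of optimal rates use the Efron--Stein inequality. Besides~\cite{AL}, the closest results are those of Guo and Tran for i.i.d.\ balanced environments on $\Zd$. In~\cite{GT1} they obtain, for $d\geq3$ and in low moments, the decay rate $t^{-d/4}$ for the semigroup of the environment seen from the particle. In~\cite{GT2} they obtain the rates~\eqref{e.error} for its time averages, already without the logarithm in $d=2$, with tails $\exp(-ct^s)$ for every $s<2d/(3d+2)$. See~\cite{GT2,GST} for the consequences for the Dirichlet problem, which we do not discuss here.

For equations in divergence form, optimal rates under a finite range of dependence were proved by Armstrong, Kuusi and Mourrat~\cite{AKM} and by Gloria and Otto~\cite{GO}. Their estimates at the scaling of the central limit theorem have tails $\exp(-ct^s)$ for every $s<2$. We borrow from~\cite{GNO1,GO} the use of the semigroup $P_t=e^{tL}$ to separate the scales. The object we study is
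\[
U(t,\cdot):=P_tA-\Ab.
\]
One may think of $P_{r^2}A$ as the coefficient field coarse-grained at scale $r$. We show that $U(r^2,\cdot)$ is of size $r^{-d/2}$, with Gaussian tails, in two steps.

The first step is a bound on the second moment, whose outline follows~\cite{GO}. We compare $P_t$ to the homogenized semigroup on each dyadic time interval. By~\cite{AS}, the error made in this comparison is small relative to $U$ itself, and it is an approximately local function of $A$. It is therefore averaged by the homogenized semigroup like a sum of independent variables, and the errors can be summed over the scales.

The second step passes from the second moment to Gaussian tails, with the endpoint exponent $s=2$. It rests on the main new ingredient of the paper, Proposition~\ref{p.Lq}. Roughly speaking, this states that for \emph{every} coefficient field, every $q>1$ and all $\rho\leq R$,
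\begin{equation}\label{e.rough}
\left|U(R^2,0)\right|\lesssim\left(\fint_{B_R}\sup_{B_\rho(y)}\left|U(\rho^2,\cdot)\right|^q\,dy\right)^{1/q}.
\end{equation}
For general initial data, an estimate of this type holds only for $q$ above an exponent which may be close to $d$; see~\cite{FS}, and~\cite{HM} for a coarse-grained version. The reason that we can take $q<2$ is that the initial datum in~\eqref{e.rough} itself measures the distance from the coarse-grained operator to $\Lb$. The proof is a perturbation of the Calder\'on--Zygmund estimate, in the spirit of~\cite{Caf} and of its large-scale counterpart in divergence form~\cite{AD}. It is carried out at a variable length scale, which is made Lipschitz as in~\cite{GNO2}.

The right side of~\eqref{e.rough} is an average of $(R/\rho)^d$ weakly dependent terms. When $q<2$, the rare large terms contribute so little that the resulting estimate for the subgaussian norm of $U$ closes on itself.

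\subsection{Assumptions}

We fix $d\geq2$, $0<\lambda\leq\Lambda$ and $\ell\geq1$. We write $\Sd$ for the symmetric $d\times d$ matrices and $|M|$ for the operator norm. Let $\Omega$ be the set of maps $A:\Rd\to\Sd$ which satisfy $\lambda I\leq A\leq\Lambda I$ and are uniformly H\"older continuous. As in~\cite{AL}, the H\"older exponent and seminorm may depend on $A$, and they enter none of the estimates. For a Borel set $V\subseteq\Rd$, let $\F(V)$ be the $\sigma$-algebra generated by the maps $A\mapsto A(x)$, $x\in V$, and let $\F:=\F(\Rd)$. We consider a probability measure $\P$ on $(\Omega,\F)$ with the following properties.
\begin{itemize}
\item[(P1)] For each $z\in\Zd$, the field $A(\cdot+z)$ has the same law as $A$.
\item[(P2)] If $\dist(V,W)\geq\ell$, then $\F(V)$ and $\F(W)$ are independent.
\end{itemize}
The homogenized matrix is denoted by $\Ab$. It satisfies $\lambda I\leq\Ab\leq\Lambda I$. Unless otherwise indicated, $C$ and $c$ are positive constants which depend only on $(d,\lambda,\Lambda,\ell)$ and may change from line to line.

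\subsection{Statement of main results}

\begin{theorem}\label{t.correctors}
Assume {\rm(P1)} and {\rm(P2)}. There exists $C(d,\lambda,\Lambda,\ell)\geq1$ such that, for all $M\in\Sd$ with $|M|\leq1$, $\ep\in(0,\frac12]$, $r\in[1,\frac1{2\ep}]$ and $x\in\Rd$,
\begin{equation}\label{e.main}
\P\left[\sup_{B_r(x)}\left|\ep^2\phi_\ep-\tr(\Ab M)\right|>C\err(\ep r)\right]\leq\exp\left(-r^d\right).
\end{equation}
In particular, with $s_d:=\max\{2,\frac d2\}$,
\begin{equation}\label{e.mainexp}
\E\left[\exp\left(\bigg(\frac1{C\err(\ep)}\sup_{B_{\sqrt d}}\left|\ep^2\phi_\ep-\tr(\Ab M)\right|\bigg)^{s_d}\right)\right]\leq2.
\end{equation}
\end{theorem}

The main step toward Theorem~\ref{t.correctors} is the following estimate on the semigroup.

\begin{theorem}\label{t.semigroup}
Assume {\rm(P1)} and {\rm(P2)}. There exists $c(d,\lambda,\Lambda,\ell)>0$ such that, for all $t,\eta>0$ and $x\in\Rd$,
\[
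\P\left[\sup_{B_{\sqrt t}(x)}\left|P_tA-\Ab\right|>\eta\right]\leq2\exp\left(-c\eta^2t^{d/2}\right).
\]
\end{theorem}

The last theorem shows that~\eqref{e.main} is sharp in the whole range of parameters.

\begin{theorem}\label{t.lower}
For each $d\geq2$ there exist a law $\P$ satisfying {\rm(P1)} and {\rm(P2)}, and constants $c,C>0$, such that, for $M=I/d$ and all $\ep\in(0,\frac12]$ and $r\in[1,\frac1{2\ep}]$,
\[
\P\left[\ep^2\phi_\ep(0)-\tr(\Ab M)\geq c\err(\ep r)\right]\geq\exp\left(-Cr^d\right).
\]
\end{theorem}

Since $\err(\ep r)/\err(\ep)\to r^{d/s_d}$ as $\ep\to0$, it follows that neither the rate $\err(\ep)$ nor the exponent $s_d$ can be improved in~\eqref{e.mainexp}. The example has the product structure assumed in~\cite{AL}, so this remains true under the stronger hypothesis of that paper.

\subsection{Outline of the paper}

Section~\ref{s.prelims} collects notation, two concentration inequalities and the result of~\cite{AS}, which is the only input from homogenization theory in the upper bounds. The deterministic inequality~\eqref{e.rough} is proved in Section~\ref{s.Lq}. In Section~\ref{s.sensitivity} we estimate the dependence of $U$ on distant coefficients. Theorem~\ref{t.semigroup} is proved in Section~\ref{s.decay}. Theorem~\ref{t.correctors} is proved in Section~\ref{s.optimal}, together with a tail bound for the stationary correctors in $d>4$. Section~\ref{s.lower} contains the proof of Theorem~\ref{t.lower}, and the appendix that of the concentration inequalities.

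\section{Preliminaries}\label{s.prelims}

\subsection{Approximate correctors and the semigroup}

Fix $A\in\Omega$. Let $(X_t)$ be the diffusion generated by $L$, and let $\bP_x$ and $\bE_x$ denote its law and expectation when started from $x$; see~\cite{SV}. Then $P_tg(x)=\bE_x[g(X_t)]$. We write $\Pb_t$ for the semigroup of $\Lb$. Both act entrywise on matrix-valued functions. Since $X$ is a continuous martingale with bracket $2\int_0^tA(X_s)\,ds$,
\begin{equation}\label{e.exit}
\bP_x\Big[\sup_{s\leq t}|X_s-x|\geq r\Big]\leq C\exp\left(-cr^2/t\right).
\end{equation}
If $\sigma$ is the exit time from $B_r(x)$, then
\begin{equation}\label{e.ABP}
\bE_x[\sigma]\geq cr^2,\quad\bE_x[\sigma^2]\leq Cr^4,\quad
\bE_x\int_0^\sigma|g(X_s)|\,ds\leq Cr^2\bigg(\fint_{B_r(x)}|g|^d\bigg)^{1/d}.
\end{equation}
The last inequality is the Alexandrov--Bakelman--Pucci estimate~\cite[Theorem 9.1]{GiT}.

We use the two estimates of Krylov and Safonov~\cite{KS}. First, there is $\gamma(d,\lambda,\Lambda)\in(0,1]$ such that a bounded solution of $\partial_tu=Lu$ in $(r^2/4,4r^2]\times B_{2r}(x)$ satisfies
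\begin{equation}\label{e.KS}
|u(t,y)-u(t',y')|\leq C\left(\frac{|y-y'|+|t-t'|^{1/2}}r\right)^{\gamma}\sup|u|
\end{equation}
for all $(t,y),(t',y')\in[r^2,4r^2]\times B_r(x)$. Second, a nonnegative solution in $(0,\infty)\times B_{2r}$ satisfies
\begin{equation}\label{e.Harnack}
\sup_{[r^2/2,r^2]\times B_r}u\leq C\inf_{[2r^2,3r^2]\times B_r}u.
\end{equation}
The constants in this subsection depend only on $(d,\lambda,\Lambda)$.

We set $\bb:=A-\Ab$ and $U(t)=U(t,\cdot):=P_t\bb$, so that $|U|\leq\Lambda$. By~\eqref{e.approx},
\begin{equation}\label{e.Laplace}
\ep^2\phi_\ep-\tr(\Ab M)=\ep^2\int_0^\infty e^{-\ep^2t}\tr\left(U(t)M\right)dt.
\end{equation}
The map $A\mapsto U(t,x)$ is continuous for locally uniform convergence, by the stability of the martingale problem, and hence it is measurable.

Let $\omega(y):=(1+|y|)^{-d-1}$ and define the weighted supremum
\[
\langle g\rangle_r(x):=\sup_{y\in\Rd}\omega\left(\frac{y-x}r\right)|g(y)|.
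\]
For $x,y\in\Rd$ and $\rho\leq r$ we have
\begin{equation}\label{e.slow}
|g(y)|\leq\langle g\rangle_r(y)\leq\left(1+\frac{|x-y|}r\right)^{d+1}\langle g\rangle_r(x),\qquad
\langle g\rangle_\rho\leq\langle g\rangle_r\leq\left(\frac r\rho\right)^{d+1}\langle g\rangle_\rho.
\end{equation}
Together with~\eqref{e.exit}, this gives
\begin{equation}\label{e.product}
P_t\big(\langle g\rangle_r\langle h\rangle_r\big)\leq C\langle g\rangle_r\langle h\rangle_r\quad\mbox{for }t\leq4r^2,
\end{equation}
and likewise for $\Pb_t$. We often take $h=1$ here. We measure the size of $U$ at scale $r>0$ by
\[
S_r(x):=\sup_{B_r(x)}\left|U(r^2)\right|\qquad\mbox{and}\qquad Z_r(x):=\left\langle U(r^2)\right\rangle_r(x).
\]
Covering $\Rd$ by balls of radius $r$, we see that
\begin{equation}\label{e.SZ}
cS_r(x)\leq Z_r(x)\leq C\sum_{z\in\Zd}\omega(z)\,S_r\big(x+rz/\sqrt d\big).
\end{equation}
Since $\omega$ is summable, moment bounds for $S_r(x)$ and for $Z_r(x)$ are equivalent if they are uniform in $x$. The semigroup property, \eqref{e.slow} and~\eqref{e.product} give
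\begin{equation}\label{e.doubling}
Z_{r'}\leq CZ_r\quad\mbox{for }r\leq r'\leq2r.
\end{equation}
Hence~\eqref{e.KS} implies
\begin{equation}\label{e.Holder}
\left|U(r^2,y)-U(r^2,x)\right|\leq C\left(\frac{|x-y|}r\right)^\gamma Z_{r/2}(x)\quad\mbox{for }y\in B_r(x).
\end{equation}

\subsection{Concentration inequalities}

We write $\|\cdot\|_m$ for the $L^m$ norm of a random variable. For $p\in\{2,4,6,\ldots\}\cup\{\infty\}$ we set
\[
[Y]_p:=\sup\left\{m^{-1/2}\|Y\|_m\,:\,2\leq m\leq p,\ m<\infty\right\}.
\]
Whenever this notation is used, $p$ is understood to be even or infinite. Thus $[\,\cdot\,]_2$ is a multiple of the $L^2$ norm, and $[\,\cdot\,]_\infty$ is the subgaussian norm: $[Y]_\infty\leq1$ implies $\E[\exp(c|Y|^2)]\leq2$.

A \emph{resampling outside} a set $V$ is a pair $(A,A')$ of random elements of $\Omega$, each with law $\P$, such that $A=A'$ in $V$ almost surely. Quantities computed from $A'$ are marked with a prime. Given a bounded measurable random field $g(x)=g(x;A)$, we define $\cN_{p,r}(g)$ as the smallest $\kappa\in[0,\infty]$ such that
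\[
[g(x)]_p\leq\kappa\qquad\mbox{and}\qquad[g(x)-g'(x)]_p\leq\kappa K^{-d}
\]
for every $x\in\Rd$, every $K\geq1$ and every resampling outside $B_{Kr}(x)$. The following proposition is proved in the appendix, using only~(P2).

\begin{proposition}\label{p.conc}
Let $r\geq1$ and let $g$ be a bounded measurable random field.
\begin{itemize}
\item[(i)] For every deterministic $\psi\in L^1(\Rd)\cap L^2(\Rd)$ and every even $p$,
\[
\left[\int_{\Rd}\psi\,(g-\E g)\right]_p\leq Cr^{d/2}\|\psi\|_{L^2(\Rd)}\,\cN_{p,r}(g).
\]
\item[(ii)] For all $R\geq r$, $x\in\Rd$ and $p\in[2,\infty)$,
\[
\left\|\left(R^{-d}\int_{\Rd}\omega\Big(\frac{y-x}R\Big)|g(y)|^{3/2}\,dy\right)^{2/3}\right\|_p
\leq C\cN_{2,r}(g)+C\left(\frac{pr^d}{R^d}\right)^{2/3}\cN_{\infty,r}(g).
\]
\end{itemize}
The constant $C$ depends only on $(d,\ell)$.
\end{proposition}

\subsection{Suboptimal error estimate}

We need the following special case of the main result of~\cite{AS}. It is obtained from the formulation in~\cite[Proposition 2.3]{AL} by taking there the right side $-\tr(\Ab M)$ and the boundary data $\frac12x\cdot Mx$.

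\begin{proposition}[\cite{AS}]\label{p.AS}
For $R\geq1$, let $W_R$ be the matrix-valued solution of $-LW_R=\bb$ in $B_R$ with $W_R=0$ on $\partial B_R$. There exists $\alpha_0(d,\lambda,\Lambda,\ell)\in(0,1]$ such that, for every $p\in[1,\infty)$,
\[
\Big\|\sup_{B_R}|W_R|\Big\|_p\leq C(p,d,\lambda,\Lambda,\ell)\,R^{2-\alpha_0}.
\]
\end{proposition}

\begin{lemma}\label{l.subopt}
There exists $\alpha(d,\lambda,\Lambda,\ell)\in(0,1]$ such that, for all $p\in[1,\infty)$, $r\geq1$ and $x\in\Rd$, we have $\|Z_r(x)\|_p\leq C(p,d,\lambda,\Lambda,\ell)\,r^{-\alpha}$.
\end{lemma}

\begin{proof}
By~\eqref{e.SZ}, (P1) and a covering argument, it is enough to bound $S_r(0)$ for $r\geq\sqrt d$. Set $\theta:=r^{-\alpha_0/4}$ and $R:=2r/\theta$. It\^o's formula for $W_R$, stopped on $\partial B_R$, and~\eqref{e.exit} show that, for $y\in B_r$ and $t\leq2r^2$,
\[
\left|\int_0^tU(s,y)\,ds\right|\leq C\sup_{B_R}|W_R|+Cr^2\exp\left(-c\theta^{-2}\right).
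\]
By~\eqref{e.KS}, $U(r^2,y)$ differs from the average of $U(\cdot,y)$ over $[r^2,(1+\theta)r^2]$ by at most $C\theta^{\gamma/2}$. Therefore
\[
S_r(0)\leq C\theta^{\gamma/2}+C\theta^{-1}r^{-2}\sup_{B_R}|W_R|.
\]
As $R^{2-\alpha_0}\leq4\theta^2r^2$, the lemma follows from Proposition~\ref{p.AS}.
\end{proof}

\section{Uniform \texorpdfstring{$L^q$}{Lq} estimates}\label{s.Lq}

This section is deterministic. The only property of the constant matrix $\Ab$ that we use is its ellipticity.

\begin{proposition}\label{p.Lq}
Let $q\in(1,2]$. There exists $C(q,d,\lambda,\Lambda)\geq1$ such that, for all $A\in\Omega$, $0<\rho\leq R$ and $x\in\Rd$,
\begin{equation}\label{e.Lq}
S_R(x)\leq C\left(R^{-d}\int_{\Rd}\omega\Big(\frac{y-x}R\Big)S_\rho(y)^q\,dy\right)^{1/q}.
\end{equation}
\end{proposition}

The idea is as follows. Around each point we look for the smallest ball on which $|U(\rho^2)|$ is small on average. Until it leaves this ball, the diffusion sees coefficients whose time average is close to $\Ab$. A supersolution for $\Lb$ which is smooth at the scale of these balls, and has a little room to spare, is therefore a supersolution for $L$ in an averaged sense. We construct one in a Lebesgue space by a fixed point argument. The region where the balls are much larger than $\rho$ is controlled by the right side of~\eqref{e.Lq}.

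\begin{proof}
We take $x=0$ in~\eqref{e.Lq} and set $g:=|U(\rho^2)|$ and $\theta:=\sqrt q>1$. Then $g\leq\Lambda$, $g\leq S_\rho$ and
\begin{equation}\label{e.gS}
g(y)^q\leq\fint_{B_\rho(y)}S_\rho^q\quad\mbox{for every }y\in\Rd.
\end{equation}
A parameter $\delta(q,d,\lambda,\Lambda)\in(0,\frac14]$ will be fixed in Step~4. In this proof, $C$ and $c$ depend on $(q,d,\lambda,\Lambda)$ but not on $\delta$, while $C_\delta$ may also depend on $\delta$.

If $\rho>\delta^2R$, then $S_R(0)\leq C_\delta Z_\rho(0)$ by~\eqref{e.SZ} and~\eqref{e.doubling}. Since $Z_\rho(0)^q\leq\sup_y\omega(y/R)g(y)^q$, the estimate~\eqref{e.Lq} follows from~\eqref{e.gS}. So we assume that $\rho\leq\delta^2R$.

Fix $K\geq2$. Let $\sigma_V$ be the exit time from $V:=B_{KR}$ and set
\[
h_K(t,x):=\bE_x\left[g(X_t)^\theta;\ t<\sigma_V\right],\qquad I_K:=R^{-d}\int_{B_{2KR}}S_\rho^q.
\]
In Steps 1--4 we prove, with a constant independent of $K$, that
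\begin{equation}\label{e.killed}
\sup_{B_R}h_K(R^2-\rho^2,\cdot)\leq C_\delta I_K^{1/\theta}.
\end{equation}

\smallskip

\emph{Step 1.} The choice of scales. Call a radius \emph{admissible} if it has the form $2^k\rho/\delta$, with an integer $k\geq0$, and is at most $\delta R$. An admissible radius $r$ is \emph{good} at $x$ if
\[
\fint_{B_r(x)}g^q\leq\delta^d.
\]
The largest admissible radius exceeds $\delta R/2$. If it fails to be good at some $x\in V$, then $C_\delta I_K\geq1$, and~\eqref{e.killed} holds because $g\leq\Lambda$. We may thus assume that each $x\in V$ has a smallest good radius $r(x)$. Define
\[
\cR(y):=\max\left\{\frac\rho{\delta^2},\ \sup_{x\in V}\left(\frac{r(x)}\delta-\frac{|x-y|}{100}\right)\right\},\qquad y\in\Rd.
\]
This function is $\frac1{100}$-Lipschitz, it takes values in $[\rho\delta^{-2},R]$, and $r(x)\leq\delta\cR(x)$ for $x\in V$.

The set $\cB:=\{\cR>\rho\delta^{-2}\}$ is covered by the balls $B_{100r(x)/\delta}(x)$ with $x\in V$ and $r(x)>\rho/\delta$. For such $x$, the radius $r(x)/2$ is admissible and not good, so
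\[
\left|B_{100r(x)/\delta}(x)\right|\leq C_\delta\int_{B_{r(x)/2}(x)}g^q.
\]
The Vitali covering lemma now gives
\begin{equation}\label{e.badset}
|\cB|\leq C_\delta R^dI_K.
\end{equation}

\smallskip

\emph{Step 2.} A family of barriers. By the Vitali lemma again, there are balls $B^i=B_{\cR_i}(y_i)$, with $\cR_i:=\cR(y_i)$, which cover $\Rd$ and are such that the balls $\frac15B^i$ are disjoint. As $\cR$ is $\frac1{100}$-Lipschitz, $\cR_j\leq2\cR_i$ whenever $3B^i$ meets $3B^j$. Consequently each $3B^i$ meets at most $C$ of the balls $3B^j$. Choose $\zeta_i\in C_c^\infty(3B^i)$ with $0\leq\zeta_i\leq1$, $\zeta_i=1$ on $2B^i$ and $|D^k\zeta_i|\leq C(k,d)\cR_i^{-k}$.

Consider the Banach space of real sequences $a=(a_i)$ with finite norm
\[
\|a\|:=\Big(\sum_i|B^i||a_i|^\theta\Big)^{1/\theta}.
\]
For such a sequence, set $F_a:=\sum_ia_i\zeta_i$ and $w_a:=(R^{-2}-\Lb)^{-1}F_a$. Since $\inf_i\cR_i>0$, these functions are smooth, and they are bounded together with each of their derivatives. Young's inequality and the Calder\'on--Zygmund estimate~\cite[Section 9.4]{GiT} give
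\begin{equation}\label{e.CZ}
R^{-2}\|w_a\|_{L^\theta(\Rd)}+\|D^2w_a\|_{L^\theta(\Rd)}\leq C\|F_a\|_{L^\theta(\Rd)}\leq C\|a\|.
\end{equation}
Define
\[
(Ta)_i:=\sup_{2B^i}\left(|D^2w_a|+\cR_i|D^3w_a|\right).
\]
We apply the interior gradient estimate to the equation $(R^{-2}-\Lb)D^2w_a=D^2F_a$ in $3B^i$. As $\cR_i\leq R$, this yields
\[
(Ta)_i\leq C\bigg(\fint_{3B^i}|D^2w_a|^\theta\bigg)^{1/\theta}+C\sum_{j\,:\,3B^j\cap3B^i\neq\emptyset}|a_j|.
\]
Hence $\|Ta\|\leq C_1\|a\|$, with $C_1$ independent of $\delta$. Each map $a\mapsto(Ta)_i$ is a seminorm, and so
\begin{equation}\label{e.T}
\|Ta-T\tilde a\|\leq C_1\|a-\tilde a\|.
\end{equation}

Next let $a_i^0:=\sup_{2B^i\cap V}g^\theta$, with $a^0_i:=0$ if the intersection is empty. If $\cR_i\leq2\rho\delta^{-2}$, then~\eqref{e.gS} shows that $|B^i|(a_i^0)^\theta\leq C_\delta\int_{3B^i\cap B_{2KR}}S_\rho^q$. Otherwise $B^i\subseteq\cB$, and we use $g\leq\Lambda$. By the bounded overlap of the balls and~\eqref{e.badset},
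\begin{equation}\label{e.a0}
\|a^0\|^\theta\leq C_\delta R^dI_K.
\end{equation}

\smallskip

\emph{Step 3.} The averaged supersolution property. Fix $x\in V$ and an index $i$ with $x\in B^i$. Write $r:=r(x)$. Since $r\leq2\delta\cR_i$, we have $B_r(x)\subseteq2B^i$. Let $\sigma$ be the exit time from $B_r(x)$. By the Markov property,
\[
\bE_x\int_0^\sigma U(\rho^2,X_s)\,ds=\bE_x\int_0^\sigma\bb(X_{s+\rho^2})\,ds=\bE_x\int_{\rho^2}^{\sigma+\rho^2}\bb(X_s)\,ds.
\]
Using~\eqref{e.ABP}, the bound $g^d\leq Cg^q$, the goodness of $r$ and $\rho\leq\delta r$, we deduce that
\[
\left|\bE_x\int_0^\sigma\bb(X_s)\,ds\right|\leq2\Lambda\rho^2+\bE_x\int_0^\sigma g(X_s)\,ds\leq C\delta r^2.
\]
Since $r\leq\delta R$, we also have $\bE_x\int_0^\sigma(1-e^{-s/R^2})\,ds\leq R^{-2}\bE_x[\sigma^2]\leq C\delta^2r^2$. Thus, if $\delta\leq c$,
\begin{equation}\label{e.average}
\tau:=\bE_x\int_0^\sigma e^{-s/R^2}ds\geq cr^2\qquad\mbox{and}\qquad
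\left|\bE_x\int_0^\sigma e^{-s/R^2}\bb(X_s)\,ds\right|\leq C\delta\tau.
\end{equation}
Let $a$ be a nonnegative sequence. Then $(R^{-2}-L)w_a=F_a-\tr(\bb D^2w_a)$, and in $B_r(x)$ we have
\[
F_a\geq a_i\qquad\mbox{and}\qquad\left|D^2w_a-D^2w_a(x)\right|\leq C\delta(Ta)_i.
\]
It\^o's formula and~\eqref{e.average} therefore give, with $C_2$ independent of $\delta$,
\begin{equation}\label{e.super}
\begin{aligned}
w_a(x)-\bE_x\left[e^{-\sigma/R^2}w_a(X_\sigma)\right]
&=\bE_x\int_0^\sigma e^{-s/R^2}(R^{-2}-L)w_a(X_s)\,ds\\
&\geq\tau\left(a_i-C_2\delta(Ta)_i\right).
\end{aligned}
\end{equation}

\smallskip

\emph{Step 4.} The proof of~\eqref{e.killed}. Fix $\delta$ so small that~\eqref{e.average} holds and $C_1C_2\delta\leq\frac12$. By~\eqref{e.T} and the contraction mapping theorem, there is a sequence $a$ with
\[
a=a^0+C_2\delta\,Ta.
\]
It satisfies $a\geq0$ and $\|a\|\leq2\|a^0\|$. In particular $w_a\geq0$. We compare $w_a$ with
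\[
v(x):=\int_0^\infty e^{-t/R^2}h_K(t,x)\,dt=\bE_x\int_0^{\sigma_V}e^{-s/R^2}g(X_s)^\theta\,ds.
\]
This is the solution of $R^{-2}v-Lv=g^\theta$ in $V$ with zero boundary data, extended by zero, so it is continuous on $\Rd$. With $x$, $i$, $\sigma$ and $\tau$ as in Step~3, the strong Markov property gives
\[
v(x)\leq\bE_x\left[e^{-\sigma/R^2}v(X_\sigma)\right]+\tau a_i^0.
\]
Combining this with~\eqref{e.super}, we find that
\[
(v-w_a)(x)\leq\bE_x\left[e^{-\sigma/R^2}(v-w_a)(X_\sigma)\right]\quad\mbox{for every }x\in V.
\]
Outside $V$ we have $v-w_a\leq0$. A positive supremum of $v-w_a$ would thus be attained at a point of $V$, and this is impossible because $\bE_x[e^{-\sigma/R^2}]<1$. Hence $v\leq w_a$. By the Harnack inequality~\eqref{e.Harnack} for $h_K$, followed by~\eqref{e.CZ} and~\eqref{e.a0},
\[
\sup_{B_R}h_K(R^2-\rho^2,\cdot)\leq CR^{-2}\inf_{B_R}v\leq CR^{-2-d/\theta}\|w_a\|_{L^\theta(\Rd)}\leq C_\delta I_K^{1/\theta}.
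\]

\smallskip

\emph{Step 5.} The conclusion. Let $x\in B_R$ and $t:=R^2-\rho^2$. For $k\geq1$, let $E_k$ be the event that $k$ is the smallest positive integer for which $X$ stays in $B_{2^kR}$ up to time $t$. By~\eqref{e.exit}, $\bP_x[E_k]\leq C\exp(-c4^k)$. H\"older's inequality, \eqref{e.killed} and $\theta^2=q$ give
\begin{align*}
\left|U(R^2,x)\right|\leq\sum_{k\geq1}\bE_x\left[g(X_t);E_k\right]
&\leq\sum_{k\geq1}\bP_x[E_k]^{1-1/\theta}\,h_{2^k}(t,x)^{1/\theta}\\
&\leq C_\delta\sum_{k\geq1}\exp(-c4^k)\,I_{2^k}^{1/q}.
\end{align*}
As $I_K\leq CK^{d+1}R^{-d}\int\omega(y/R)S_\rho(y)^q\,dy$, this proves~\eqref{e.Lq}.
\end{proof}

\section{Sensitivity estimates}\label{s.sensitivity}

By~\eqref{e.exit}, changing the coefficients outside $B_{Kr}$ changes $U(r^2,0)$ by at most $C\exp(-cK^2)$. This bound is smaller than $r^{-d/2}$ only for $K^2\gtrsim\log r$, so using it would cost logarithms. We need an estimate which is relative to the size of $U$. We measure this size by
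\[
\Theta_p(r):=\sup_{0<\rho\leq r}\left(\frac\rho r\right)^{d/2}\sup_{x\in\Rd}[Z_\rho(x)]_p.
\]
Note that $\Theta_p\leq\Lambda$, that $r^{d/2}\Theta_p(r)$ is nondecreasing, and that $\Theta_p(2r)\leq C\Theta_p(r)$ by~\eqref{e.doubling}. The constants in this section do not depend on $p$.

\begin{proposition}\label{p.sens}
For all $r,K>0$ and $x\in\Rd$, and every resampling outside $B_{Kr}(x)$,
\[
\bigg[\sup_{B_r(x)}\left|U(r^2)-U'(r^2)\right|\bigg]_p\leq C\exp\left(-cK^2\right)\Theta_p(r).
\]
\end{proposition}

\begin{proof}
We take $x=0$ to lighten the notation. For $K<2$ the claim follows from the triangle inequality, so let $K\geq2$. For $j\geq0$, set
\[
r_j:=2^{-j}r,\qquad R_j:=r+\frac{Kr}8\sum_{i=0}^{j-1}2^{-i/2},\qquad v_j:=\sup_{B_{R_j}}\left|U(r_j^2)-U'(r_j^2)\right|.
\]
We have $R_j<Kr$. Since $A$ and $A'$ are uniformly continuous and agree in $B_{Kr}$, it follows that $v_j\to0$ as $j\to\infty$.

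Let $y\in B_{R_j}$ and $s:=r_j^2-r_{j+1}^2$, and let $\sigma$ be the exit time from $B_{R_{j+1}}$. The diffusions associated with $A$ and $A'$ have the same law up to time $\sigma$. Hence
\begin{multline*}
\left|U(r_j^2,y)-U'(r_j^2,y)\right|\\
\leq v_{j+1}+\bE_y\left[|U(r_{j+1}^2,X_s)|;\,\sigma\leq s\right]+\bE'_y\left[|U'(r_{j+1}^2,X_s)|;\,\sigma\leq s\right].
\end{multline*}
By~\eqref{e.exit}, $\bP_y[\sigma\leq s]\leq C\exp(-cK^22^j)$. By the Cauchy--Schwarz inequality, \eqref{e.product} and~\eqref{e.slow}, the second term on the right is at most
\[
C\exp(-cK^22^j)\,Z_{r_{j+1}}(y)\leq C\exp(-cK^22^j)\,(K2^j)^{d+1}Z_{r_{j+1}}(0).
\]
The third term is treated in the same way. We absorb the polynomial factor into the exponential and sum over $j$, to get
\[
v_0\leq C\sum_{j\geq1}\exp(-cK^22^j)\left(Z_{r_j}(0)+Z'_{r_j}(0)\right).
\]
This implies the proposition, since $[Z_{r_j}(0)]_p=[Z'_{r_j}(0)]_p\leq2^{jd/2}\Theta_p(r)$.
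\end{proof}

We will also apply the proposition to the error made in homogenizing over one dyadic scale,
\[
e_r:=U(4r^2)-\Pb_{3r^2}U(r^2).
\]

\begin{corollary}\label{c.local}
For every $r>0$,
\begin{gather}
\cN_{p,r}\left(U(r^2)\right)+\cN_{p,r}(S_r)\leq C\Theta_p(r),\label{e.localU}\\
\cN_{p,r}(e_r)\leq C\Big(\Theta_p(r)\sup_{x\in\Rd}[e_r(x)]_p\Big)^{1/2}.\label{e.locale}
\end{gather}
\end{corollary}

\begin{proof}
The first estimate is immediate from Proposition~\ref{p.sens}. For the second, consider a resampling outside $B_{Kr}(x)$. We apply the proposition to $U(4r^2,x)$, and to $U(r^2,y)$ for each $y\in B_{Kr/2}(x)$. The kernel of $\Pb_{3r^2}$ gives mass at most $C\exp(-cK^2)$ to the remaining points $y$, for which we use $[U(r^2,y)]_p\leq\Theta_p(r)$. This yields
\[
[e_r(x)-e_r'(x)]_p\leq C\exp(-cK^2)\Theta_p(r).
\]
The left side is also at most $2\sup_y[e_r(y)]_p$, and $\sup_y[e_r(y)]_p\leq C\Theta_p(r)$. Taking geometric means gives~\eqref{e.locale}.
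\end{proof}

\section{Optimal decay of the semigroup}\label{s.decay}

\subsection{Homogenization over one scale}

Define
\[
H_r(x):=\sup_{t\in[r^2,4r^2]}\ \sup_{B_{2r}(x)}\left|U(t)-\Pb_{t-r^2}U(r^2)\right|.
\]
Then $H_r\leq2\Lambda$, and $|e_r|\leq H_r(x)$ in $B_{2r}(x)$. The following deterministic lemma shows that $H_r$ is of higher order than $U$.

\begin{lemma}\label{l.onestep}
For all $A\in\Omega$, $r>0$, $\delta\in(0,1]$ and $x\in\Rd$,
\[
H_r(x)\leq C\left(\delta^\gamma+\delta^{-4d-6}Z_{\delta^4r}(x)\right)Z_{r/2}(x).
\]
\end{lemma}

\begin{proof}
Set $\rho:=\delta^4r$, $Y:=\langle U(\rho^2)\rangle_r$ and $Z:=\langle U(r^2/4)\rangle_r$. Let $f$ be an entry of $U(r^2)$, let $f_\delta$ be its convolution with a standard mollifier supported in $B_{\delta r}$, and let $w(s):=\Pb_sf_\delta$. By~\eqref{e.Holder}, \eqref{e.slow} and~\eqref{e.product}, we have, pointwise in $\Rd$ and for $s\in[0,3r^2]$,
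\begin{equation}\label{e.moll}
|f-f_\delta|\leq C\delta^\gamma Z\qquad\mbox{and}\qquad|D^kw(s)|\leq C(\delta r)^{-k}Z,\quad k\in\{2,3\}.
\end{equation}
We apply $P_{\rho^2}$ to Duhamel's formula for $w$, and obtain
\begin{equation}\label{e.Duhamel}
P_sP_{\rho^2}w(0)-P_{\rho^2}w(s)=\int_0^sP_{s-s'}P_{\rho^2}\tr\left(\bb D^2w(s')\right)ds'.
\end{equation}
On the left side, $P_{\rho^2}$ may be removed at the cost of $C\delta Z$, since
\[
\left|P_{\rho^2}w-w\right|\leq\int_0^{\rho^2}P_u|Lw|\,du\leq C\rho^2(\delta r)^{-2}Z\leq C\delta Z.
\]
On the right side, we freeze the Hessian. By~\eqref{e.moll}, \eqref{e.slow} and~\eqref{e.exit},
\begin{align*}
\left|P_{\rho^2}\tr(\bb D^2w)(y)\right|
&\leq\left|\tr\left(U(\rho^2,y)D^2w(y)\right)\right|+C\,\bE_y\left|D^2w(X_{\rho^2})-D^2w(y)\right|\\
&\leq C(\delta r)^{-2}Y(y)Z(y)+C\rho(\delta r)^{-3}Z(y).
\end{align*}
We insert these bounds into~\eqref{e.Duhamel} and use~\eqref{e.product} and the first part of~\eqref{e.moll}. The result is
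\[
\left|P_sf-\Pb_sf\right|\leq C\left(\delta^\gamma+\delta^{-2}Y\right)Z\quad\mbox{for }s\in[0,3r^2].
\]
Finally, \eqref{e.slow} gives $Y\leq C\delta^{-4d-4}Z_\rho(x)$ and $Z\leq CZ_{r/2}(x)$ in $B_{2r}(x)$.
\end{proof}

\subsection{The second moment}

\begin{proposition}\label{p.variance}
There exists $\beta(d,\lambda,\Lambda,\ell)>0$ such that, for all $r\geq1$ and $x\in\Rd$,
\begin{equation}\label{e.variance}
\Theta_2(r)\leq Cr^{-d/2}\qquad\mbox{and}\qquad\left|\E\left[U(r^2,x)\right]\right|\leq Cr^{-d/2-\beta}.
\end{equation}
\end{proposition}

\begin{proof}
To work with a quantity which is known to be finite, we fix $R\geq1$ and set
\[
\nu(r):=\min\{r,R\}^{-d/2},\qquad N:=1+\sup_{r\geq1}\frac{\Theta_2(r)}{\nu(r)}<\infty.
\]
The function $\nu$ is nonincreasing, while $r^{d/2}\nu(r)$ is nondecreasing and at least $1$. We show that $N\leq C$, uniformly in $R$.

\smallskip

\emph{Step 1.} The error at one scale. Let $r\geq1$. We apply Lemma~\ref{l.onestep} with $\delta:=r^{-\kappa}$, where $\kappa:=\alpha/(16d+24)$, and we set $\beta:=\kappa\gamma/2$. Then $\delta^4r\geq r^{1/2}$, and Lemma~\ref{l.subopt} shows that
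\[
\left\|\delta^\gamma+\delta^{-4d-6}Z_{\delta^4r}(x)\right\|_p\leq C(p)\,r^{-2\beta}\quad\mbox{for every }p<\infty.
\]
By Chebyshev's inequality with a large $p$, this random variable exceeds $r^{-\beta}$ with probability at most $Cr^{-d-2}$. On that event we use $H_r\leq2\Lambda$. Thus
\begin{equation}\label{e.H2}
\|H_r(x)\|_2\leq Cr^{-\beta}\|Z_{r/2}(x)\|_2+Cr^{-d/2-1}\leq CNr^{-\beta}\nu(r).
\end{equation}
In view of~\eqref{e.locale}, it follows that
\begin{equation}\label{e.e2}
\cN_{2,r}(e_r)\leq CNr^{-\beta/2}\nu(r).
\end{equation}

\smallskip

\emph{Step 2.} The expectation. By (P1), the function $\E[U(t,\cdot)]$ is $\Zd$-periodic. Let $\mu(t)$ be its average over the unit cube. Since $\Pb_t$ preserves the averages of periodic functions,
\[
\left|\mu(4r^2)-\mu(r^2)\right|\leq\sup_{x\in\Rd}\E\left|e_r(x)\right|\leq CNr^{-\beta}\nu(r).
\]
Moreover $\mu(t)\to0$ as $t\to\infty$, by Lemma~\ref{l.subopt}. Summing over the scales $2^kr$, $k\geq0$, we get $|\mu(r^2)|\leq CNr^{-\beta}\nu(r)$. The heat flow on the torus converges exponentially, so $\Pb_{r^2}\E[U(r^2)]$ is within $C\exp(-cr^2)$ of $\mu(r^2)$. Therefore
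\begin{equation}\label{e.mean}
\sup_{\Rd}\left|\E\left[\Pb_{r^2}U(r^2)\right]\right|\leq CNr^{-\beta}\nu(r)\quad\mbox{for }r\geq1.
\end{equation}

\smallskip

\emph{Step 3.} The fluctuations. Let $r_k:=2^k$ and $t_k:=r_k^2$. Fix an integer $m\geq0$, on which the constants below do not depend. For $n\geq m$, the definition of $e_r$ gives
\[
F_n:=\Pb_{t_n}U(t_n)=\Pb_{2t_n-t_m}U(t_m)+\sum_{k=m}^{n-1}\Pb_{2t_n-t_{k+1}}e_{r_k}.
\]
Each heat kernel on the right is taken at a time at least $t_n$, so its norm in $L^2(\Rd)$ is at most $Cr_n^{-d/2}$. We apply Proposition~\ref{p.conc}(i) to each term, using~\eqref{e.localU} and $\Theta_2\leq\Lambda$ for the first one and~\eqref{e.e2} for the others. For every $y\in\Rd$, we get
\[
\left\|F_n(y)-\E F_n(y)\right\|_2\leq Cr_n^{-d/2}\bigg(r_m^{d/2}+N\sum_{k=m}^{n-1}r_k^{-\beta/2}\,r_k^{d/2}\nu(r_k)\bigg).
\]
Together with~\eqref{e.mean} and the monotonicity of $r^{d/2}\nu(r)$, this yields
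\[
\|F_n(y)\|_2\leq C\Gamma\nu(r_n),\qquad\mbox{where}\quad\Gamma:=r_m^{d/2}+r_m^{-\beta/2}N.
\]

\smallskip

\emph{Step 4.} The conclusion. From $U(t_{n+1})=\Pb_{2t_n}F_n+e_{r_n}$ we obtain
\[
S_{r_{n+1}}(x)\leq Cr_n^{-d}\int_{\Rd}\omega\Big(\frac{y-x}{r_n}\Big)|F_n(y)|\,dy+H_{r_n}(x).
\]
By Step~3 and~\eqref{e.H2}, $\|S_{r_{n+1}}(x)\|_2\leq C\Gamma\nu(r_n)$ for every $n\geq m$. By~\eqref{e.SZ} and~\eqref{e.doubling}, we deduce that $\|Z_r(x)\|_2\leq C\Gamma\nu(r)$ for $r\geq r_{m+1}$. The same holds for $0<r<r_{m+1}$, because $Z_r\leq\Lambda$. Hence $\Theta_2(r)\leq C\Gamma\nu(r)$ for all $r$, that is,
\[
N\leq Cr_m^{d/2}+Cr_m^{-\beta/2}N.
\]
We choose $m(d,\lambda,\Lambda,\ell)$ so that the last term is at most $N/2$. Then $N\leq C$, and sending $R\to\infty$ gives the first part of~\eqref{e.variance}. The second part is trivial for $r\leq2$. For larger scales, it follows from~\eqref{e.H2}, \eqref{e.mean} and the identity $U(4r^2)=\Pb_{2r^2}\Pb_{r^2}U(r^2)+e_r$.
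\end{proof}

\subsection{Gaussian tails}

\begin{proof}[Proof of Theorem~\ref{t.semigroup}]
In view of~\eqref{e.SZ}, it suffices to prove that
\begin{equation}\label{e.gauss}
[Z_r(x)]_\infty\leq Cr^{-d/2}\quad\mbox{for all }r>0\mbox{ and }x\in\Rd.
\end{equation}
Fix $R\geq1$ and set
\[
N:=R^{d/2}\Theta_\infty(R)=\sup_{0<r\leq R}\ \sup_{x\in\Rd}\ r^{d/2}[Z_r(x)]_\infty.
\]
This is finite because $Z_r\leq\Lambda$. Let $\eta\in(0,1)$ be a parameter. Given $r\in(0,R]$ and $p\in[2,\infty)$, define $\rho<r$ by the relation $p\rho^d=\eta r^d$.

Suppose first that $\rho\geq1$. By~\eqref{e.localU} and Proposition~\ref{p.variance},
\[
\cN_{2,\rho}(S_\rho)\leq C\rho^{-d/2}\qquad\mbox{and}\qquad\cN_{\infty,\rho}(S_\rho)\leq CN\rho^{-d/2}.
\]
Proposition~\ref{p.Lq} with $q=\frac32$ and Proposition~\ref{p.conc}(ii) then give
\[
\|S_r(x)\|_p\leq C\rho^{-d/2}\left(1+\eta^{2/3}N\right)=C\sqrt p\,r^{-d/2}\left(\eta^{-1/2}+\eta^{1/6}N\right).
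\]
If $\rho<1$, the same bound holds because $S_r\leq\Lambda$. We use~\eqref{e.SZ} and take the supremum over $p$, $x$ and $r\leq R$, to obtain
\[
N\leq C\eta^{-1/2}+C\eta^{1/6}N.
\]
Choosing $\eta$ small gives $N\leq C$. As $R$ is arbitrary, this proves~\eqref{e.gauss}.
\end{proof}

The exponent $\frac16$ in this proof is $\frac1q-\frac12$. This is where we need Proposition~\ref{p.Lq} for some $q<2$.

\section{Optimal tails for the approximate correctors}\label{s.optimal}

In dimensions $d\neq4$, Theorem~\ref{t.correctors} follows by integrating~\eqref{e.gauss} in time. In $d=4$ this would give a full power of the logarithm, and we also need cancellations between different times.

\begin{proof}[Proof of Theorem~\ref{t.correctors}]
All the estimates used below are uniform in the base point, so we take $x=0$. Fix $r\in[1,\frac1{2\ep}]$ and let $p$ be the smallest even integer with $p\geq r^d$. Then $p\leq3r^d$. Set
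\[
\Phi(y):=\int_{r^2}^\infty e^{-\ep^2t}U(t,y)\,dt.
\]
The times $t\leq r^2$ contribute at most $C(\ep r)^2\leq C\err(\ep r)$ to~\eqref{e.Laplace}. Since $\P[|Y|>e\|Y\|_p]\leq e^{-p}$ for any random variable $Y$, the estimate~\eqref{e.main} will follow from
\begin{equation}\label{e.Phi}
\Big\|\sup_{B_r}|\Phi|\Big\|_p\leq C\ep^{-2}\err(\ep r).
\end{equation}

\smallskip

\emph{Step 1.} The case $d\neq4$. By~\eqref{e.gauss}, the left side of~\eqref{e.Phi} is at most
\[
Cr^{d/2}\int_{r^2}^\infty e^{-\ep^2t}t^{-d/4}\,dt\leq
\begin{cases}
Cr^{d/2}\ep^{d/2-2}&\mbox{if } d<4,\\
Cr^2&\mbox{if } d>4.
\end{cases}
\]
This is~\eqref{e.Phi}.

\smallskip

\emph{Step 2.} The case $d=4$. By~\eqref{e.Holder}, \eqref{e.gauss} and~\eqref{e.variance},
\begin{gather*}
\Big[\sup_{B_r}|\Phi-\Phi(0)|\Big]_\infty\leq C\int_{r^2}^\infty\left(\frac{r^2}t\right)^{\gamma/2}\frac{dt}t\leq C,\\
|\E\Phi(0)|\leq C\int_1^\infty t^{-1-\beta/2}\,dt\leq C.
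\end{gather*}
As $\sqrt p\leq Cr^2$, it remains to show that
\begin{equation}\label{e.four}
[\Phi(0)-\E\Phi(0)]_p\leq C\left|\log(\ep r)\right|^{1/2}.
\end{equation}
Let $r_k:=2^kr$ and $t_k:=r_k^2$. Lemma~\ref{l.onestep}, the Cauchy--Schwarz inequality and~\eqref{e.gauss} give, for $2\leq m\leq p$ and $y\in\Rd$,
\[
\|H_{r_k}(y)\|_m\leq C\left(\delta^\gamma+\delta^{-22}\sqrt p\,(\delta^4r_k)^{-2}\right)\sqrt m\,r_k^{-2}
\leq C\left(\delta^\gamma+\delta^{-30}4^{-k}\right)\sqrt m\,r_k^{-2}.
\]
We take $\delta:=2^{-k/30}$ and apply Corollary~\ref{c.local}. This gives
\begin{equation}\label{e.Hp}
[H_{r_k}(y)]_p+\cN_{p,r_k}(e_{r_k})\leq C2^{-ck}r_k^{-2}\qquad\mbox{and}\qquad\cN_{p,r}\left(U(r^2)\right)\leq Cr^{-2}.
\end{equation}

For $t\in[t_n,t_{n+1})$ we have
\[
\bigg|U(t,0)-\Pb_{t-t_0}U(t_0)(0)-\sum_{k=0}^{n-1}\Pb_{t-t_{k+1}}e_{r_k}(0)\bigg|\leq H_{r_n}(0).
\]
Let $\Gb_\ep$ be the kernel of $(\ep^2-\Lb)^{-1}$. Multiplying by $e^{-\ep^2t}$ and integrating, we find that
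\begin{equation}\label{e.expansion}
\bigg|\Phi(0)-e^{-\ep^2t_0}\int_{\Rd}\Gb_\ep\,U(t_0)-\sum_{k\geq0}e^{-\ep^2t_{k+1}}\int_{\Rd}\Gb_\ep\,e_{r_k}\bigg|\leq3\sum_{n\geq0}t_nH_{r_n}(0).
\end{equation}
By~\eqref{e.Hp}, the right side is bounded by $C$ in the norm $[\,\cdot\,]_p$. In dimension four, $0\leq\Gb_\ep(y)\leq C|y|^{-2}e^{-c\ep|y|}$, and thus
\[
\|\Gb_\ep\|_{L^1(B_r)}\leq Cr^2\qquad\mbox{and}\qquad\|\Gb_\ep\|_{L^2(\Rd\setminus B_r)}\leq C\left|\log(\ep r)\right|^{1/2}.
\]
We use the triangle inequality in $B_r$ and Proposition~\ref{p.conc}(i) in its complement. For any field $g$ and $k\geq0$, this yields
\[
\left[\int_{\Rd}\Gb_\ep\,(g-\E g)\right]_p\leq Cr_k^2\left|\log(\ep r)\right|^{1/2}\cN_{p,r_k}(g).
\]
We apply this to each of the integrals in~\eqref{e.expansion}. The bounds are summable in $k$ by~\eqref{e.Hp}, and we obtain~\eqref{e.four}. This completes the proof of~\eqref{e.main}.

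\smallskip

\emph{Step 3.} The proof of~\eqref{e.mainexp}. We have $\err(\ep r)\leq r^{d/s_d}\err(\ep)$ for $1\leq r\leq\frac1{2\ep}$, and $r^{d/s_d}\err(\ep)\geq c$ for $r>\frac1{2\ep}$. Since $|\ep^2\phi_\ep-\tr(\Ab M)|\leq d\Lambda$, the estimate~\eqref{e.main} implies
\[
\P\left[\sup_{B_1(x)}\left|\ep^2\phi_\ep-\tr(\Ab M)\right|>Ct\,\err(\ep)\right]\leq\exp\left(-t^{s_d}\right)\quad\mbox{for all }t\geq1,\ x\in\Rd.
\]
We cover $B_{\sqrt d}$ by unit balls and integrate in $t$.
\end{proof}

Stationary correctors in $d>4$ were constructed in~\cite[Theorem 7.1]{AL}, under the product structure and with tails $\exp(-t^{1/2})$. The estimate~\eqref{e.gauss} improves this result as well.

\begin{corollary}
Assume {\rm(P1)}, {\rm(P2)} and $d>4$, and let $|M|\leq1$. There is a $\Zd$-stationary, continuous random field $\phi$ which almost surely solves
\[
-\tr\left(A(x)(M+D^2\phi)\right)=-\tr(\Ab M)\quad\mbox{in }\Rd
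\]
and satisfies $\P\big[\sup_{B_{\sqrt t}(x)}|\phi|>Ct\big]\leq\exp(-t^{d/2})$ for all $t\geq1$ and $x\in\Rd$.
\end{corollary}

\begin{proof}
For $r\geq1$ and $p$ as above, \eqref{e.gauss} gives
\[
\bigg\|\int_0^\infty\sup_{B_r(x)}|U(t)|\,dt\bigg\|_p\leq Cr^2.
\]
So $\phi:=\int_0^\infty\tr(U(t)M)\,dt$ is well defined, continuous and stationary, and it obeys the tail bound. By~\eqref{e.Laplace} and dominated convergence, $\phi$ is almost surely the locally uniform limit of $\phi_\ep-\ep^{-2}\tr(\Ab M)$ as $\ep\to0$. We obtain the equation by passing to the limit in~\eqref{e.approx}.
\end{proof}

\section{Lower bounds for a random checkerboard}\label{s.lower}

We use a scalar coefficient field, as suggested in~\cite{AL} for the optimality of the scaling. A convexity inequality reduces the problem to a sum of independent signs, which we bound from below by the block argument of Montgomery-Smith~\cite{MS}.

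\begin{proof}[Proof of Theorem~\ref{t.lower}]
Let $(\xi_z)_{z\in\Zd}$ be independent symmetric signs. Fix a nonzero $\chi\in C_c^\infty((-\frac12,\frac12)^d)$ with $0\leq\chi\leq\frac12$, and set
\[
V(x):=1-\sum_{z\in\Zd}\xi_z\chi(x-z),\qquad A(x):=V(x)^{-1}I.
\]
Then (P1) and (P2) hold, with $\lambda=\frac23$, $\Lambda=2$ and $\ell=2\sqrt d$. The equation $-Lu=f$ reads $-\Delta u=Vf$, and $V(\cdot/\ep)$ converges weakly to $1$ almost surely. Hence $\Ab=I$ and $\tr(\Ab M)=1$.

\smallskip

\emph{Step 1.} Reduction to a sum of signs. The equation~\eqref{e.approx} becomes $\ep^2V\phi_\ep-\Delta\phi_\ep=1$. Let $W$ be the Brownian motion generated by $\Delta$, and let $G_\ep$ be the kernel of $(\ep^2-\Delta)^{-1}$. The Feynman--Kac formula and the inequality $e^y\geq1+y$ give
\begin{align*}
\phi_\ep(0)&=\int_0^\infty e^{-\ep^2t}\,\bE_0\left[\exp\left(\ep^2\int_0^t(1-V)(W_s)\,ds\right)\right]dt\\
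&\geq\ep^{-2}+\int_{\Rd}G_\ep\,(1-V)=\ep^{-2}+\sum_{z\in\Zd}g_z\xi_z,
\end{align*}
where $g_z:=\int G_\ep\,\chi(\cdot-z)\geq0$ is summable. Integrating the heat kernel over the times between $(1+|z|)^2$ and $2(1+|z|)^2$ shows that, for some $c_0>0$,
\[
g_z\geq k_z:=c_0(1+|z|)^{2-d}\quad\mbox{for }|z|\leq\ep^{-1}.
\]
It suffices to prove that
\begin{equation}\label{e.signs}
\P\Big[\sum_zg_z\xi_z\geq c\ep^{-2}\err(\ep r)\Big]\geq\exp(-Cr^d).
\end{equation}
Moreover, it is enough to do so with the sum restricted to any set of indices, since the remaining part is independent of it and is nonnegative with probability at least $\frac12$.

\smallskip

\emph{Step 2.} With probability at least $\exp(-Cr^d)$, we have $\xi_z=1$ for all $|z|\leq r$. On this event, $\sum_{|z|\leq r}g_z\xi_z\geq cr^2$. This proves~\eqref{e.signs} if $d>4$. It also proves it if $d\leq4$ and $\ep r\geq c_1$, for any fixed $c_1>0$.

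\smallskip

\emph{Step 3.} Suppose that $d\leq4$ and $\ep r<c_1$, with $c_1$ small. Then
\[
\Sigma^2:=\sum_{r\leq|z|\leq1/\ep}k_z^2\geq c\int_r^{1/\ep}s^{3-d}\,ds\geq cr^{-d}\ep^{-4}\err(\ep r)^2.
\]
Let $n:=\lceil r^d\rceil$. If $c_1$ is small enough, each term of this sum satisfies
\[
k_z^2\leq Cr^{4-2d}\leq C\frac{(\ep r)^4}{\err(\ep r)^2}\,\frac{\Sigma^2}n\leq\frac{\Sigma^2}{2n}.
\]
We may thus select, one after another, $n$ disjoint sets of indices $J_1,\ldots,J_n$ such that
\[
\frac{\Sigma^2}{2n}\leq\sum_{z\in J_i}k_z^2\leq\frac{\Sigma^2}n.
\]
The variables $Y_i:=\sum_{z\in J_i}g_z\xi_z$ are independent and symmetric. They satisfy $\E[Y_i^2]\geq\Sigma^2/(2n)$ and $\E[Y_i^4]\leq3\E[Y_i^2]^2$. By the Paley--Zygmund inequality, $\P[Y_i\geq\Sigma/\sqrt{8n}]\geq\frac3{32}$. Therefore, with probability at least $(\frac3{32})^n$,
\[
\sum_{i=1}^nY_i\geq c\sqrt n\,\Sigma\geq c\ep^{-2}\err(\ep r).
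\]
This proves~\eqref{e.signs}.
\end{proof}

\appendix

\section{Proof of the concentration inequalities}

We first recall that, if $Y_1,Y_2,\ldots$ are independent and centered and $p$ is even, then
\begin{equation}\label{e.indep}
\Big[\sum_iY_i\Big]_p^2\leq C\sum_i[Y_i]_p^2,
\end{equation}
with $C$ independent of $p$. To see this, we may assume that the $Y_i$ are real and finite in number and, by symmetrization, that they are symmetric. Let $G_i$ be independent standard Gaussian variables. For $2\leq2j\leq p$,
\[
\E\left[Y_i^{2j}\right]\leq(2j)^j[Y_i]_p^{2j}\leq\E\left[(C[Y_i]_pG_i)^{2j}\right].
\]
Expanding the $m$th power of the sum, we deduce that, for every even $m\leq p$,
\[
\Big\|\sum_iY_i\Big\|_m\leq C\Big\|\sum_i[Y_i]_pG_i\Big\|_m\leq C\sqrt m\,\Big(\sum_i[Y_i]_p^2\Big)^{1/2}.
\]
Other values of $m$ are rounded up to the next even integer.

\begin{proof}[Proof of Proposition~\ref{p.conc}]
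We may assume that the quantities $\cN$ on the right sides are finite and positive.

\smallskip

\emph{Step 1.} A decomposition into local fields. Partition $\Rd$ into a grid of cubes $Q$ of side $r$. For $j\geq0$, let $Q_j$ be the open $2^jr$-neighborhood of $Q$. The set $\Omega$ is $\sigma$-compact in $C(\Rd;\Sd)$ and $\F$ is its Borel $\sigma$-algebra, so $\P$ has a regular conditional distribution given $\F(Q_j)$. We use it to define the jointly measurable fields
\[
g^{(j)}(y):=\E\left[g(y)\,\middle|\,\F(Q_j)\right]\quad\mbox{for }y\in Q.
\]
Let $A'$ be a copy of $A$ which is conditionally independent of $A$ given $\F(Q_j)$. Almost surely, $A'=A$ on a countable dense subset of $Q_j$, and hence on $Q_j$. So $(A,A')$ is a resampling outside $B_{2^jr}(y)$ for each $y\in Q$. As $g(y)-g^{(j)}(y)=\E[g(y)-g'(y)\,|\,A]$, Jensen's inequality gives
\[
[g(y)-g^{(j)}(y)]_p\leq2^{-jd}\cN_{p,r}(g).
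\]
Set $g_0:=g^{(0)}$ and $g_j:=g^{(j)}-g^{(j-1)}$ for $j\geq1$. Then $g=\sum_{j\geq0}g_j$ almost everywhere, and
\begin{equation}\label{e.pieces}
[g_j(y)]_p\leq C2^{-jd}\cN_{p,r}(g).
\end{equation}
For each $j$, the cubes can be divided into $J\leq C2^{jd}$ classes, such that the sets $Q_j$ in one class are at mutual distance at least $\ell$. By (P2) and induction, the restrictions of $g_j$ to the cubes of one class are mutually independent.

\smallskip

\emph{Step 2.} The proof of (i). We apply~\eqref{e.indep} to the variables $\int_Q\psi\,(g_j-\E g_j)$ in each class, and sum over the classes with the Cauchy--Schwarz inequality. By~\eqref{e.pieces},
\begin{align*}
\left[\int_{\Rd}\psi\,(g_j-\E g_j)\right]_p
&\leq CJ^{1/2}2^{-jd}\cN_{p,r}(g)\Big(\sum_Q\|\psi\|_{L^1(Q)}^2\Big)^{1/2}\\
&\leq C2^{-jd/2}r^{d/2}\|\psi\|_{L^2(\Rd)}\,\cN_{p,r}(g).
\end{align*}
Summing over $j$ gives (i).

\smallskip

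\emph{Step 3.} The proof of (ii). Write $\kappa_2:=\cN_{2,r}(g)$ and $\kappa_\infty:=\cN_{\infty,r}(g)$. Fix $j$ and set
\[
b:=C_02^{-jd}\kappa_\infty,\qquad W(y):=|g_j(y)/b|^{3/2}.
\]
By~\eqref{e.pieces} with $p=\infty$, we have $\E[e^{4W(y)}]\leq C$ if $C_0$ is large enough. By H\"older's inequality and~\eqref{e.pieces} with $p=2$,
\[
\E\left[e^{W(y)}\right]\leq1+\E\left[W(y)e^{W(y)}\right]\leq1+C\|W(y)\|_{4/3}\leq\exp\left(C(\kappa_2/\kappa_\infty)^{3/2}\right).
\]
By Jensen's inequality, the same bound holds for $W_Q:=\fint_QW$. The weights $c_Q:=\sup_{y\in Q}\omega((y-x)/R)$ satisfy $c_Q\leq1$ and $\sum_Qc_Q\leq C(R/r)^d$. We use H\"older's inequality across the classes, independence within each class, and the bound $\E[e^{c_QW_Q}]\leq\E[e^{W_Q}]^{c_Q}$. This gives
\[
\E\bigg[\exp\bigg(\frac1J\sum_Qc_QW_Q\bigg)\bigg]\leq\exp\left(\frac CJ\left(\frac Rr\right)^d\left(\frac{\kappa_2}{\kappa_\infty}\right)^{3/2}\right).
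\]
A nonnegative random variable $Y$ with $\E[e^Y]\leq e^a$ satisfies $\|Y\|_p\leq a+Cp$. Hence
\begin{align*}
\left\|R^{-d}\int_{\Rd}\omega\Big(\frac{y-x}R\Big)|g_j(y)|^{3/2}\,dy\right\|_p^{2/3}
&\leq b\,\bigg\|\frac{r^d}{R^d}\sum_Qc_QW_Q\bigg\|_p^{2/3}\\
&\leq Cb\left(\left(\frac{\kappa_2}{\kappa_\infty}\right)^{3/2}+\frac{Jpr^d}{R^d}\right)^{2/3}\\
&\leq C2^{-jd}\kappa_2+C2^{-jd/3}\left(\frac{pr^d}{R^d}\right)^{2/3}\kappa_\infty.
\end{align*}
Since $\|Y^{2/3}\|_p\leq\|Y\|_p^{2/3}$ for $Y\geq0$, we obtain (ii) by summing over $j$, using Minkowski's inequality first in the weighted space $L^{3/2}$ and then in $L^p(\P)$.
\end{proof}

\end{document}
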